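\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\indiq}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\begin{document}

\title{Damage spreading in high dimensional spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two copies of the heat-bath dynamics of the $\pm J$ spin glass are run with the same thermal noise. Derrida and Weisbuch found numerically in 1987 that the copies cease to merge at a temperature lying well inside the paramagnetic phase.

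We prove that this intermediate phase exists for the nearest neighbour model on $\zz^d$ when $d$ is large, and that it begins at temperature $(1+o(1))2d$. For any fixed $\lambda>1$ and $d$ large, at inverse temperature $\lambda/(2d)$, the Gibbs measure is unique, and yet changing one initial spin changes any given spin with a probability bounded away from zero at all large times. We also show that in the Sherrington--Kirkpatrick model, damage spreads at every finite temperature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A stochastic dynamics can be tested for chaos by running it from two initial conditions with the same random numbers. The sites where the two copies differ form the {\it damage}. For the heat-bath dynamics of a ferromagnet, monotonicity implies that the damage disappears whenever the Gibbs measure is unique.

Derrida-Weisbuch \cite{dw} discovered by simulation that spin glasses behave differently. Between the high temperature regime, where the copies merge, and the glassy regime, they found an intermediate phase in which a positive density of damage persists. In dimension $3$, this phase begins near temperature $3.9$, while the equilibrium transition is near $1.1$. Lundow-Campbell \cite{lc} measured the threshold in dimensions $2$ to $5$. The phenomenon also matters for exact sampling, since the algorithm of Propp-Wilson \cite{pw} requires all copies to merge; see Bernard-Chanal-Krauth \cite{bck}, Hukushima-Krauth \cite{hk} and P\'eron-Budzynski \cite{pb}.

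The rigorous results go in one direction: contraction arguments of Dobrushin or path coupling type show that damage disappears at high temperature, see the discussion in \cite{hk}. To our knowledge, the existence of the intermediate phase has not been proved in any dimension. We prove it here in all sufficiently large dimensions.

\subsection{Setting}

Let $\cS$ be the vertex set of a graph of bounded degree, and write $i\sim j$ for neighbours. The couplings $J_{ij}=J_{ji}$, $i\sim j$, are independent and uniform on $\{-1,1\}$, and $J_{ij}=0$ for all other pairs. Let $(\pi^i)_{i\in\cS}$ be independent Poisson measures on $[0,\infty)\times[-1,1]$ with intensity $ds\,da/2$, independent of $J$. The heat-bath dynamics at inverse temperature $\beta$, started from $x\in\{-1,1\}^\cS$, solves
\begin{equation}\label{sde}
X^i_t=x_i+\int_0^t\int_{-1}^1\Big(2\,\indiq_{\{a\le\tanh(\beta(JX_{s-})_i)\}}-1-X^i_{s-}\Big)\pi^i(ds\,da).
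\end{equation}
Pathwise existence and uniqueness follow from the construction of Harris \cite{h}. We say that $i$ {\it rings} at the times of the atoms of $\pi^i$.

Let $Y$ solve \eqref{sde} with the same $J$ and $\pi$, starting from $y$. Put $D=(X-Y)/2$, and call $i$ {\it damaged} when $D^i\ne0$. We write $\Pr_J$ for probabilities given $J$.

\begin{defi}
Let $\cS=\zz^d$. Damage {\rm heals} at $\beta$ if for a.e.\ $J$, all $x,y$ and all $i$, $\lim_{t\to\infty}\Pr_J(X^i_t\ne Y^i_t)=0$. Damage {\rm spreads} at $\beta$ if for a.e.\ $J$, all $x\ne y$ and all $i$,
$$\liminf_{t\to\infty}{\Pr}_J(X^i_t\ne Y^i_t)>0.$$
We denote by $\beta_D(d)$ the infimum of the $\beta\ge0$ at which damage does not heal.
\end{defi}

\subsection{Main results}

Section \ref{gen} recalls why damage heals when $2d\beta<1$, and proves a comparison lemma for \eqref{sde} in disjoint regions.

Section \ref{mf} deals with the complete graph on $N$ vertices. At every finite temperature, one damaged spin produces macroscopic damage in a time of order $1$, and this damage lasts for a time exponential in $N$.

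Section \ref{nn} contains the main result, Theorem \ref{main}: {\it if $2d\beta$ stays in a compact subset of $(1,\infty)$ and $d$ is large, then damage spreads on $\zz^d$}. In particular $2d\beta_D(d)\to1$. We check in the appendix, with known tools, that the Gibbs measure is unique at these temperatures.

Our dimension threshold is large and not explicit, and we prove nothing for $d=2$ or $3$. We do not show that damage spreads at every $\beta>\beta_D(d)$, nor that its limiting density is independent of the initial distance, as was also observed in \cite{dw}.

\subsection{Notation and standard facts}

Distances in $\zz^d$ are graph distances, and $B(i,n)$ is the ball of radius $n$ around $i$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $J_\Lambda$ for the restriction of $J$ to $\Lambda\times\Lambda$. A process $N$ has {\it drift} $b$ if $N_t-\int_0^tb_sds$ is a martingale. We put
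$$(Gg)_t=\int_0^te^{-(t-s)}g_s\,ds.$$

We use three known results. First, by Bandeira-van Handel \cite[Corollary 3.12]{bvh}, there is a universal $c_0>0$ such that, if all degrees are at most $\Delta$, then for $\Lambda$ finite and $u\ge0$,
\begin{equation}\label{norm}
\Pr\big(\|J_\Lambda\|\ge3\sqrt\Delta+u\big)\le|\Lambda|e^{-c_0u^2}.
\end{equation}
Second, by Freedman's inequality (see \cite[Lemma 2.1]{vdg} for continuous time), a martingale $N$ with $N_0=0$, jumps bounded by $b$ and predictable bracket $\langle N\rangle$ satisfies
\begin{equation}\label{freed}
\Pr\Big(\sup_{[0,t]}|N_s|\ge u,\ \langle N\rangle_t\le v\Big)\le2\exp\Big(-\frac{u^2}{2v+2bu}\Big).
\end{equation}
Third, consider oriented site percolation. The pairs $(k,n)$ with $n\ge1$ and $k+n$ even are open independently with probability $p$. Set $\omega_0=\{0\}$, and let $k\in\omega_n$ if $(k,n)$ is open and $\omega_{n-1}$ contains $k-1$ or $k+1$. By Liggett \cite[Theorem B24]{l}, there is $p_0<1$ such that
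\begin{equation}\label{op}
\inf_n\Pr(0\in\omega_{2n})>0\quad\hbox{for }p\ge p_0.
\end{equation}

\section{The coupled Poisson equations}\label{gen}

When $i$ rings, it ends up damaged with probability
\begin{equation}\label{pi}
p_i=\tfrac12\big|\tanh(\beta(JX)_i)-\tanh(\beta(JY)_i)\big|,
\end{equation}
whatever its previous state. Hence $|D^i|$ has drift $p_i-|D^i|$. If $\beta|(JX)_i|$ and $\beta|(JY)_i|$ are at most $h$, then
\begin{equation}\label{mvt}
\beta|(JD)_i|/\cosh^2h\le p_i\le\beta|(JD)_i|.
\end{equation}
The upper bound gives the following classical fact.

\begin{prop}\label{heal}
On $\zz^d$, damage heals if $2d\beta<1$.
\end{prop}

\begin{proof}
The function $g_t=\sup_i\Pr_J(D^i_t\ne0)$ satisfies $g_t\le e^{-t}+2d\beta(Gg)_t$. Gr\"onwall's lemma gives $g_t\le e^{-(1-2d\beta)t}$.
\end{proof}

Our lower bounds will be proved in finite regions, uniformly in what happens outside.

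\begin{defi}
Fix $J$ and a finite set $\Lambda$. A {\rm state} on $\Lambda$ is a pair of elements of $\{-1,1\}^\Lambda$. A {\rm $\Lambda$-process} is a pair $\eta_t=(X^i_t,Y^i_t)_{i\in\Lambda}$ of solutions to \eqref{sde} on $\Lambda$, driven by the same independent $(\cF_t)$-Poisson measures on some filtered space, where $X^k_{s-}$ and $Y^k_{s-}$, $k\notin\Lambda$, are replaced by arbitrary predictable processes with values in $\{-1,1\}$.
\end{defi}

The true dynamics restricted to $\Lambda$ is a $\Lambda$-process, and so is the restriction of a $\Lambda'$-process when $\Lambda'\supset\Lambda$. This class is stable under time shifts, conditioning on events of $\cF_0$, and concatenation at a fixed time. An estimate valid for all $\Lambda$-processes can therefore be applied from any time $t$, conditionally on $\cF_t$.

\begin{lem}\label{comp}
Fix $J$, $T>0$, an initial condition $(x,y)$ and disjoint finite sets $\Lambda_1,\dots,\Lambda_n$. For each $k$, let $E_k$ be a set of states on $\Lambda_k$. Assume that every $\Lambda_k$-process started from $(x,y)|_{\Lambda_k}$ lies in $E_k$ at time $T$ with probability at least $p$. Then, for the true dynamics, the indicators of the events $\{(X_T,Y_T)|_{\Lambda_k}\in E_k\}$ stochastically dominate $n$ independent Bernoulli$(p)$ variables.
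\end{lem}

\begin{proof}
Let $\cL_k^\zeta$ be the generator of the pair on $\Lambda_k$ when the adjacent outside spins are frozen at $\zeta$. There are finitely many $\zeta$, so
$$\partial_tu_k(t,\eta)+\min_\zeta\cL^\zeta_ku_k(t,\eta)=0,\qquad u_k(T,\cdot)=\indiq_{E_k},$$
is a finite Lipschitz system of differential equations, with a unique solution on $[0,T]$. Let $\zeta(t,\eta)$ be the first minimiser in some fixed order. Along the $\Lambda_k$-process with boundary values $\zeta(t,\eta_{t-})$, the process $u_k(t,\eta_t)$ is a martingale. Consequently $0\le u_k\le1$ and $u_k(0,(x,y)|_{\Lambda_k})\ge p$.

Along the true dynamics, the processes $U^k_t=u_k(t,(X_t,Y_t)|_{\Lambda_k})$ are submartingales of finite variation without common jumps. Let $g$ be nondecreasing on $\{0,1\}^n$, and extend it to $[0,1]^n$ so that it is affine in each variable. Then $\partial_kg\ge0$ and $dg(U_t)=\sum_k\partial_kg(U_{t-})dU^k_t$. Hence $\E_J[g(U_T)]\ge g(U_0)\ge g(p,\dots,p)$, which is the claim.
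\end{proof}

\section{Mean-field model}\label{mf}

In this section the graph is complete on $N$ vertices, and $\beta$ is replaced by $\beta N^{-1/2}$ in \eqref{sde}. This is the Sherrington--Kirkpatrick model; see Derrida \cite{d} and Campbell-de Arcangelis \cite{ca} for the physical background. Let $K_t$ be the number of damaged sites.

\begin{thm}\label{sk}
For every $\beta>0$ there are $c,C>0$ such that, for $N$ large, the following holds with probability at least $1-e^{-cN}$ over $J$. For all $x\ne y$ and all $t>0$,
$${\Pr}_J\big(K_s\ge cN\hbox{ for all }s\in[t,e^{cN}]\big)\ge1-C(t^{-1}+N^{-1/2}).$$
\end{thm}

\begin{proof}
\step1 Fix $D\in\{-1,0,1\}^N$ with support of size $k\in[1,N/2]$. The variables $(JD)_i$, for $i$ outside the support, are independent sums of $k$ random signs. By the Paley--Zygmund inequality, each satisfies $(JD)_i^2\ge k/2$ with probability at least $1/12$. By Hoeffding's inequality, at least $N/30$ of them do so, except with probability $e^{-N/7200}$. If $\delta>0$ is small, a union bound gives this for all $D$ with $1\le k\le\delta N$, outside an event of exponentially small probability.

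By \eqref{norm}, we may also assume that $\|J\|\le4\sqrt N$. Then for every $x$, at most $N/120$ sites have $|(Jx)_i|>50\sqrt N$. By \eqref{mvt}, whenever $K_t=k\in[1,\delta N]$, at least $N/60$ undamaged sites satisfy $p_i\ge\beta\sqrt{k/(2N)}/\cosh^2(50\beta)$. Thus $K$ increases by one at rate at least $c_1\sqrt{kN}$, with $c_1=c_1(\beta)>0$. It always decreases at rate at most $k$. We reduce $\delta$ so that $c_1\sqrt{kN}\ge4k$ for $k\le\delta N$.

\step2 Let $\tau$ be the exit time of $K$ from $[1,\delta N]$. Before $\tau$, the drift of $\sqrt K$ is at least $c_1\sqrt N/3-\sqrt K\ge c_1\sqrt N/12$, so $\E_J[\tau]\le12/c_1$. Put $g(0)=1$ and $g(k)=4c_1^{-1}N^{-1/2}2^{-k}$ for $k\ge1$. The drift of $g(K)$ is nonpositive before $\tau$, so $\Pr_J(K_\tau=0)\le CN^{-1/2}$.

Finally, the drift of $2^{-K}$ is nonpositive when $K\le\delta N$, and at most $N2^{-\delta N}$ otherwise. Starting above $\delta N$, the probability that $K$ falls below $\delta N/2$ within time $e^{cN}$ is therefore at most $(1+Ne^{cN})2^{-\delta N/2}$. We conclude by taking $c$ small.
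\end{proof}

\section{Nearest neighbour model}\label{nn}

We now take $\cS=\zz^d$ with its usual edges. This is the Edwards--Anderson model.

\begin{thm}\label{main}
Let $1<\lambda_0<\lambda_1<\infty$. There is $d_0$ such that damage spreads whenever $d\ge d_0$ and $2d\beta\in[\lambda_0,\lambda_1]$.
\end{thm}

\begin{cor}\label{coro}
We have $\lim_{d\to\infty}2d\beta_D(d)=1$. Moreover, for $2d\beta\in[\lambda_0,\lambda_1]$ and $d$ large, the following hold.

(i) If $(X_0,Y_0)$ is independent of $\pi$ given $J$ and $\Pr(X_0\ne Y_0)>0$, then $\liminf_{t\to\infty}\Pr(X^0_t\ne Y^0_t)>0$.

(ii) For a.e.\ $J$ there is a unique Gibbs measure $\mu_J$. If $X_0$ has law $\mu_J$ and is independent of $\pi$, then $\liminf_{t\to\infty}\E_J[{\rm Var}_J(X^0_t\,|\,\pi)]>0$.
\end{cor}

For translation invariant initial conditions, the probability in (i) is the mean Hamming distance per site, which is the order parameter of \cite{dw}. Point (ii) says that, although the equilibrium is unique, an arbitrarily long record of the noise does not determine a spin. Coupling from the past based on \eqref{sde} therefore fails.

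The value of the threshold is easy to guess. If the fields $\beta(JX)_i$ are small, an isolated damaged site heals at rate $1$ and damages each neighbour at rate about $\beta$. There are three obstacles. The fields need not be small, as the ferromagnet shows. Two damaged neighbours of $i$ may cancel in $(JD)_i$, so more damage is not always better. Finally, $\zz^d$ contains arbitrarily large regions with atypical couplings, so the damage must be kept inside regions chosen in advance.

We use a block argument, as did Bramson-Ding-Durrett \cite{bdd} for annihilating branching processes. Our blocks have volume exponential in $d$, too large to control all their sites at once. We therefore follow a small set of damaged sites in each block, and control only the sites it may soon reach.

From now on $2d\beta\in[\lambda_0,\lambda_1]$, so that $\beta|(Jx)_i|\le\lambda_1$ always. The constants $c,C$ depend only on $\lambda_0,\lambda_1$, and all statements are for $d$ larger than a threshold depending only on $\lambda_0,\lambda_1$. We set
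$$\gamma=\lambda_0^{1/3},\quad\ell=\lceil\log d\rceil,\quad r=\ell^2,\quad m=\ell^4,\quad R=\ell^8,\quad T=\exp(\ell^{7/2}),$$
and we fix $\e\in(0,1)$ such that $1/\e$ is an integer and $(1-\e)^2\gamma>1$.

\subsection{Blocks}

Every finite subset of $\zz^d$ has a point with at least half of its neighbours outside. The following weight lets us confine the damage without losing this factor $2$.

\begin{lem}\label{weight}
There are integers $L,H$ depending only on $\e$ with the following property. For each $n\ge1$, there is $f:\zz^n\to\{0\}\cup[1/H,1]$ with nonempty support $Q\subset[-L,L]^n$ such that
$$\sum_{v\sim u}f(v)\ge2n(1-\e)^2f(u)\quad\hbox{for all }u\in Q.$$
\end{lem}

\begin{proof}
Put $L=2/\e^2$, $H=(2L+1)(1+1/\e)$, $g(u)=2Ln/\e-\|u\|^2$ and
$$f(u)=H^{-1}\min\{g(u)_+,H\}\,\indiq_{\{u\in[-L,L]^n\}}.$$
Since $g$ is integer-valued, $f\ge1/H$ on $Q$. Fix $u\in Q$. At most $\e n$ of its coordinates have modulus $L$. For any other coordinate $k$, both $u\pm e_k$ lie in $[-L,L]^n$, and $g(u\pm e_k)=g(u)-1\mp2u_k$.

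If $g(u)\ge(2L+1)/\e$, then $Hf(u\pm e_k)\ge Hf(u)-(2L+1)\ge(1-\e)Hf(u)$. If $1/\e\le g(u)<(2L+1)/\e$, the truncation at $H$ plays no role, and $Hf(u+e_k)+Hf(u-e_k)\ge2g(u)-2\ge2(1-\e)Hf(u)$. In both cases we conclude by summing over these $k$.

If $g(u)<1/\e$, moving a nonzero coordinate $u_k$ towards $0$ gives a neighbour $v$ with $Hf(v)\ge2|u_k|\ge2u_k^2/L$. Hence
$$H\sum_{v\sim u}f(v)\ge2\|u\|^2/L=4n/\e-2g(u)/L\ge2ng(u)=2nHf(u).\qedhere$$
\end{proof}

We apply the lemma with $n=d-2$. For $z$ in the lattice $\LL=3r\zz^2$, put
$$Q_z=\{z\}\times Q\subset\zz^d,\qquad\Lambda_z=\bigcup_{j\in Q_z}B(j,r).$$
We write $f_i=f(u)$ if $i=(z,u)$ with $z\in\LL$, and $f_i=0$ otherwise. The {\it weight} of a finite set $A$ is $f(A)=\sum_{i\in A}f_i$.

The sets $\Lambda_z$ are disjoint, and $|\Lambda_z|\le(2L+1)^d(2d+1)^r\le(2L+2)^d$. We call $z$ {\it good} if $\|J_{\Lambda_z}\|\le\kappa\sqrt d$. These events are independent. By \eqref{norm}, we can fix $\kappa$, depending only on $L$, so that each has probability at least $1-e^{-d}$.

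\subsection{Local regularity}

We call $j\in Q_z$ {\it regular} in a given state on $\Lambda_z$ if, with $p_i$ as in \eqref{pi},
\begin{equation}\label{reg}
\max_{i\sim j}p_i\le d^{-1/3}\quad\hbox{and}\quad\sum_{i\sim j}f_ip_i\ge\gamma^2f_j|D^j|.
\end{equation}
The next estimate removes the first two obstacles.

\begin{prop}\label{regular}
Let $z$ be good and $j\in Q_z$. For every $\Lambda_z$-process, from any initial state, $j$ is regular throughout $[r,2r]$ with probability at least $1-\exp(-d^{1/20})$.
\end{prop}

The proof writes the system as a convolution equation forced by orthogonal martingales, and bounds its iterates through the Euclidean norms of the rows of matrix powers. Delattre-Fournier-Hoffmann \cite[Section 4]{dfh} use this technique for linear Hawkes processes. Here the equation is nonlinear and is not a contraction in the supremum norm.

\begin{proof}
Write $\Lambda=\Lambda_z$ and $P=\beta J_\Lambda$, so that $\|P\|\le\kappa\lambda_1/(2\sqrt d)$. Let $\Sigma$ be the set of the $2d^2$ sites at distance $2$ from $j$. Put $w_k=\sum_{i\sim j}f_iJ_{ji}J_{ik}$ for $k\in\Sigma$, and $w_k=0$ otherwise. Then $|w_k|\le2$ and
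\begin{equation}\label{test}
\sum_{i\sim j}f_iJ_{ji}(JD)_i=D^j\sum_{i\sim j}f_i+w\cdot D.
\end{equation}
The term $w\cdot D$ contains all the cancellations. We will show that it is $o(d)$.

\step1 For $i\in\Lambda$, the process $X^i$ has drift $F^i_t-X^i_t$, where $F^i_t=\tanh(\beta(JX_{t-})_i)$. Let $M^i$ be the associated martingale, with $M^i_0=0$. These martingales have no common jumps, their jumps are bounded by $2$, and $d\langle M^i\rangle_t\le4dt$. With $Z_t=\int_0^te^{-(t-s)}dM_s=M_t-(GM)_t$, we have
\begin{equation}\label{conv}
X_t=e^{-t}X_0+(GF)_t+Z_t\quad\hbox{on }\Lambda.
\end{equation}
In particular $|Z^i_t|\le2$. By \eqref{freed}, for each deterministic $v\in\rr^\Lambda$,
\begin{equation}\label{lin}
\sup_{t\le2r}|v\cdot Z_t|\le2d^{1/10}\|v\|
\end{equation}
except with probability $2\exp(-d^{1/10}/5)$.

We work on the event where \eqref{lin} holds for $v=Pw$, for $v=P^2w$, and for the rows of $P$, $P^2$ and $P^3$ indexed by $B(j,r)$. We require the same for $Y$. This makes at most $C(2d+1)^r\le\exp(C\ell^3)$ conditions. On this event,
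\begin{equation}\label{rows}
|(P^nZ_t)_i|\le Cd^{1/10-n/2}\quad\hbox{for }n=1,2,3,\ i\in B(j,r),\ t\le2r.
\end{equation}

\step2 Put $V=Z+GPZ+G^2P^2Z$ and $U=X-V$. We claim that
\begin{equation}\label{rem}
|U^k_t|\le Cd^{-6/5}\quad\hbox{for }k\in B(j,3),\ t\in[r/3,2r].
\end{equation}
By \eqref{rows}, on $B(j,r)\times[0,2r]$ we have $|U|\le4$ and $|PV|\le Cd^{-2/5}$, whence $|\tanh(PV)-PV|\le Cd^{-6/5}$. Also $V=Z+GPV-G^3P^3Z$. On $B(j,r-1)$ we have $F=\tanh(PX)$ for a.e.\ $t$, so \eqref{conv} gives there
\begin{equation}\label{U}
U=\cK U+E,\qquad\cK W=G(\Theta PW),\qquad|E^i_t|\le e^{-t}+Cd^{-6/5}.
\end{equation}
Here $\Theta_t$ is a diagonal matrix whose entries are difference quotients of $\tanh$, and thus lie in $[0,1]$.

For $n\ge1$ we have
$$(\cK^nW)_t=\int_{0<s_n<\dots<s_1<t}e^{-(t-s_n)}\,\Theta_{s_1}P\cdots\Theta_{s_n}P\,W_{s_n}\,ds_1\dots ds_n.$$
Row $k$ of $\Theta_{s_1}P\cdots\Theta_{s_n}P$ is supported in $B(k,n)$ and has Euclidean norm at most $\|P\|^n$. For $n\le d$,
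$$|B(k,n)|\le2^n\binom{d+n}n\le\frac{(4d)^n}{n!}.$$
By the Cauchy--Schwarz inequality, the absolute values of the entries of this row sum to at most $(\kappa\lambda_1)^n/\sqrt{n!}\le C2^{-n}$.

For $k\in B(j,3)$ we may iterate \eqref{U} $r-3$ times. This yields
$$|U^k_t|\le C\sum_{n\ge0}2^{-n}\Big(\frac{e^{-t}t^n}{n!}+d^{-6/5}\Big)+C2^{-r}\le C\big(e^{-t/2}+d^{-6/5}+2^{-r}\big).$$
Since $r\ge\log^2d$, \eqref{rem} follows. As $X=V+U$, and as the same argument applies to $Y$, we get
\begin{equation}\label{field}
\beta|(JX_t)_i|+\beta|(JY_t)_i|\le Cd^{-2/5}\quad\hbox{for }i\in B(j,2),\ t\in[r/3,2r].
\end{equation}
In particular $p_i\le Cd^{-2/5}$ for these $i$ and $t$, which gives the first half of \eqref{reg}.

\step3 We next show that the damage on $\Sigma$ is sparse. The process $N_t=\sum_{k\in\Sigma}|D^k_t|$ has drift $\sum_\Sigma p_k-N$. As in Step 1,
$$N_t=e^{-t}N_0+G\Big(\sum_{k\in\Sigma}p_k\Big)_t+Z^*_t,$$
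where $\sup_{[0,2r]}|Z^*_t|\le Cd^{11/10}$ except with probability $2\exp(-d^{1/10}/5)$. We discard this event too. By \eqref{field},
\begin{equation}\label{sparse}
\sum_{k\in\Sigma}(|D^k_t|+p_k)\le Cd^{8/5}\quad\hbox{for }t\in[2r/3,2r].
\end{equation}

\step4 Let $\bar M,\bar Z,\bar U$ be the half differences between the processes $M,Z,U$ attached to $X$ and those attached to $Y$. The jumps of $\bar M^k$ are those of $D^k$, which occur at rate at most $|D^k|+p_k$. The martingale $w\cdot(\bar M_t-\bar M_{2r/3})$, $t\in[2r/3,2r]$, has jumps bounded by $4$. On the event \eqref{sparse}, its bracket is at most $Crd^{8/5}$. By \eqref{freed}, after discarding a further event of probability $2\exp(-cd^{1/5}/r)$, it is bounded by $d^{9/10}$. Integrating by parts, we obtain for $t\in[r,2r]$
$$|w\cdot\bar Z_t|\le e^{-r/3}|w\cdot\bar Z_{2r/3}|+2d^{9/10}\le3d^{9/10}.$$
Since $P$ is symmetric,
$$w\cdot D=w\cdot\bar Z+G(Pw\cdot\bar Z)+G^2(P^2w\cdot\bar Z)+w\cdot\bar U.$$
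The two middle terms are at most $Cd^{3/5}$ by \eqref{lin}, because $\|Pw\|+\|P^2w\|\le C\sqrt d$. The last term is at most $Cd^{4/5}$ by \eqref{rem}. Hence $|w\cdot D_t|\le Cd^{9/10}$ on $[r,2r]$.

\step5 Let $j$ be damaged at some time in $[r,2r]$. By \eqref{mvt}, \eqref{field}, \eqref{test} and Lemma \ref{weight},
\begin{align*}
\sum_{i\sim j}f_ip_i&\ge(1-Cd^{-4/5})\,\beta\sum_{i\sim j}f_i|(JD)_i|\\
&\ge(1-Cd^{-4/5})\,\beta\big(2(d-2)(1-\e)^2f_j-Cd^{9/10}\big).
\end{align*}
This is at least $\gamma^2f_j$, because $2d\beta\ge\gamma^3$, $(1-\e)^2\gamma>1$ and $f_j\ge1/H$. The discarded events have total probability at most $\exp(-d^{1/20})$.
\end{proof}

\subsection{Persistence in a block}

Proposition \ref{regular} needs a waiting time $r$. To restart our estimates without waiting, we record in the state which sites are likely to remain regular.

Fix a good $z$. For $j\in Q_z$ and a state $\eta$ on $\Lambda_z$, let $q_j(\eta)$ be the supremum, over all $\Lambda_z$-processes started from $\eta$, of the probability that $j$ fails to be regular at some time in $[0,r]$. We call $j$ {\it safe} if $q_j(\eta)\le\delta$, where $\delta=\exp(-d^{1/20}/2)$.

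Any $\Lambda_z$-process can be continued after time $r$ by one that nearly achieves $q_j(\eta_r)$. Proposition \ref{regular} thus gives $\E[q_j(\eta_r)]\le\delta^2$. By Markov's inequality and a time shift,
\begin{equation}\label{safe}
\Pr(j\hbox{ is not safe at time }t+r\,|\,\cF_t)\le\delta.
\end{equation}

\begin{defi}
A {\rm colony} is a nonempty set $A\subset Q_z$ of damaged sites, with $f(A)\le m+1$, such that all sites of $Q_z$ within distance $R$ of $A$ are safe. We call $z$ {\rm occupied} if there is a colony with $f(A)\ge m/2$.
\end{defi}

Given $J$, these notions depend only on the current state on $\Lambda_z$. We put $\theta=(\log\gamma)/3$.

\begin{prop}\label{persist}
Let $z$ be good. For every $\Lambda_z$-process having a colony $A_0$ at time $0$, and every $t\in[R,T]$,
$$\Pr(z\hbox{ is not occupied at time }t)\le e^{-\theta f(A_0)}+e^{-\theta m/3}.$$
\end{prop}

\begin{proof}
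\step1 We define a set $A_s\subset Q_z$ of {\it tracked} sites, starting from $A_0$. Given the current state and the current set $A$, let $\partial A$ be the set of sites of $Q_z\setminus A$ adjacent to $A$, in lexicographic order. If $f(A)<m$, let $S$ be the shortest initial segment of $\partial A$ such that $\sum_Sf_ip_i\ge\gamma f(A)$, or $S=\partial A$ if there is none. If $f(A)\ge m$, let $S=\emptyset$.

A site of $A$ is removed when it rings. A site of $S$ is added when it rings and ends up damaged. Thus tracked sites are damaged, $f(A_s)\le m+1$ and $|A_s|\le H(m+1)$. Since $\sum_Sf_ip_i\le\gamma m+1$ in all cases, additions occur at rate at most $H(\gamma m+1)$.

\step2 Let $\tau$ be the first time at which some tracked site is not regular. We show that, except with probability $e^{-R/2}$, we have $\tau>t$ and all sites of $Q_z$ within distance $R$ of $A_t$ are safe at time $t$.

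The number of additions in a time interval of length $2r$ is dominated by a Poisson variable of mean $C\ell^6$. So, except with probability $2Te^{-R}$, no subinterval of $[0,T]$ of length $r$ contains more than $R$ additions. In that case, during such an interval, the tracked set stays within distance $R$ of its value at the start of the interval.

It then suffices that the following two events occur.

(a) All sites of $Q_z$ within distance $R$ of $A_0$ are regular throughout $[0,r]$.

(b) For each $s\in\{0,r,2r,\dots\}\cap[0,T]$ and for $s=t-r$, all sites of $Q_z$ within distance $2R$ of $A_s$ are safe at time $s+r$ and regular throughout $[s+r,s+2r]$.

Each of these sets of sites is known at the corresponding time $0$ or $s$, and has at most $H(m+1)(2d+1)^{2R}\le\exp(C\ell^9)$ elements. We use the definition of a colony for (a), and \eqref{safe} and Proposition \ref{regular} for (b). The probability that (a) or (b) fails is at most $CT\exp(C\ell^9)\delta\le e^{-R}$.

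\step3 Suppose that $0<f(A)<m$ and that all sites of $A$ are regular. Two sites of $\zz^d$ have at most two common neighbours, and none if they are adjacent. So at most $2|A|$ neighbours of a given $j\in A$ belong to $A$ or are adjacent to another site of $A$. Discarding these and summing \eqref{reg} over $j\in A$,
$$\sum_{i\in\partial A}f_ip_i\ge\gamma^2f(A)-2|A|^2d^{-1/3}\ge\gamma f(A),$$
since $|A|^2\le H^2mf(A)$. Hence $\sum_Sf_ip_i\ge\gamma f(A)$.

\step4 The drift of $\phi_s=e^{-\theta f(A_s)}$ is
$$\phi\Big[\sum_{j\in A}(e^{\theta f_j}-1)-\sum_{i\in S}p_i(1-e^{-\theta f_i})\Big]\le\theta\phi\Big[e^\theta f(A)-e^{-\theta}\sum_{i\in S}f_ip_i\Big].$$
Before $\tau$ and when $0<f(A)<m$, Step 3 shows that this is at most $-c_2\phi$, with $c_2=\theta(e^{2\theta}-e^\theta)/H$. When $f(A)\ge m$, it is at most $Cme^{-\theta m}$. The empty set is absorbing. Stopping at $\tau$, we find
$$\Pr(A_t=\emptyset,\ \tau>t)\le e^{-\theta f(A_0)}+CTme^{-\theta m}.$$

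Before $\tau$, the drift of $\psi_s=\phi_s\indiq_{\{A_s\ne\emptyset\}}$ is at most $-c_2\psi+Cme^{-\theta m}$. Stopping $e^{c_2s}\psi_s$ at $\tau$ gives $\E[\psi_t\indiq_{\{\tau>t\}}]\le e^{-c_2t}+Cme^{-\theta m}$. Therefore
$$\Pr\big(0<f(A_t)<m/2,\ \tau>t\big)\le e^{\theta m/2-c_2R}+Cme^{-\theta m/2}.$$
Outside these two events and that of Step 2, $A_t$ is a colony of weight at least $m/2$. The result follows, since $R=m^2$ and $\log T=o(m)$.
\end{proof}

\subsection{Propagation}

We start with two crude lower bounds.

\begin{lem}\label{seed}
(i) Let $i\sim j$ and $\Lambda\supset B(i,1)$. In any $\Lambda$-process where $j$ is damaged at time $0$, the site $i$ is damaged at time $1$ with probability at least $d^{-4}$.

(ii) Let $z$ be good. In any $\Lambda_z$-process where some $j\in Q_z$ is damaged at time $0$, $z$ is occupied at time $r+R$ with probability at least $e^{-2r}$.
\end{lem}

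\begin{proof}
For (i), we prescribe all the rings in $B(i,1)$ during $[0,1/d]$. If $(JD_0)_i\ne0$, we ask for a single ring, at $i$. If $(JD_0)_i=0$, we ask for exactly two: first one at $j$ with mark $a<-\tanh\lambda_1$, which heals $j$ and makes $(JD)_i\ne0$, and then one at $i$. Either event has probability at least $cd^{-2}$. By \eqref{mvt}, the ring at $i$ damages it with probability at least $\beta/\cosh^2\lambda_1\ge c/d$. With probability at least $e^{-1}$, $i$ does not ring again before time $1$. The product is at least $cd^{-3}\ge d^{-4}$.

For (ii), $j$ does not ring during $[0,r]$ with probability $e^{-r}$. By \eqref{safe}, $\{j\}$ is therefore a colony at time $r$ with probability at least $e^{-r}-(2d+1)^R\delta$. Given this, Proposition \ref{persist} shows that $z$ is occupied at time $r+R$ with probability at least $1-e^{-\theta/H}-e^{-\theta m/3}\ge c$.
\end{proof}

For an edge $e=\{z,z'\}$ of $\LL$, let $\Lambda_e$ be the set of sites within distance $r$ of $[z,z']\times Q$. It contains $\Lambda_z$ and $\Lambda_{z'}$. Edges without a common endpoint have disjoint sets $\Lambda_e$.

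\begin{lem}\label{brick}
Let $e=\{z,z'\}$ be an edge of $\LL$ with good endpoints. In any $\Lambda_e$-process where $z$ is occupied at time $0$, both $z$ and $z'$ are occupied at time $T$ with probability at least $p_0$.
\end{lem}

\begin{proof}
Put $t_1=4r+R$ and $n=\lfloor T/t_1\rfloor-1$. By Proposition \ref{persist}, $z$ is occupied at all the times $0,t_1,\dots,nt_1$ and $T$, except with probability $2Te^{-\theta m/3}$.

Suppose that $z$ is occupied at time $kt_1$, so that some $(z,u)\in Q_z$ is damaged. We apply Lemma \ref{seed}-(i) $3r$ times, along the segment from $(z,u)$ to $(z',u)$, and then Lemma \ref{seed}-(ii). This shows that $z'$ is occupied at time $(k+1)t_1$ with conditional probability at least $d^{-12r}e^{-2r}\ge e^{-13\ell^3}$. The probability that $z$ is occupied at all the times $0,\dots,(n-1)t_1$, and $z'$ at none of the times $t_1,\dots,nt_1$, is thus at most $\exp(-ne^{-13\ell^3})$.

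Finally, we apply Proposition \ref{persist} from the first time $kt_1$, $1\le k\le n$, at which $z'$ is occupied. This is allowed because $T-kt_1\in[R,T]$. The total probability of failure is at most
$$2(T+1)e^{-\theta m/3}+\exp(-ne^{-13\ell^3}).$$
It tends to $0$ as $d\to\infty$, since $\ell^3\ll\log T\ll m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\step1 The points of $\LL$ are good independently, with probability at least $p_0$. By \eqref{op}, applied in two opposite quadrants, there is with positive probability a self-avoiding path $(z_k)_{k\in\zz}$ of good points in $\LL$. By ergodicity, such a path exists a.s. We fix $J$ and such a path, and put $e_k=\{z_k,z_{k+1}\}$.

\step2 Let $x\ne y$. By Lemma \ref{seed}-(i), damage reaches $Q_{z_0}$ at some deterministic time with positive probability. By Lemmas \ref{seed}-(ii) and \ref{brick}, there is $t_0$ such that both ends of $e_0$ are occupied at time $t_0$ with positive probability.

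Let $\xi_n$ be the set of $k$, with $|k|\le n$ and $k+n$ even, such that both ends of $e_k$ are occupied at time $t_0+nT$. If $\xi_{n-1}$ contains $k-1$ or $k+1$, then one end of $e_k$ is occupied at time $t_0+(n-1)T$. All such $k$ have the same parity, so their sets $\Lambda_{e_k}$ are disjoint. By the Markov property and Lemmas \ref{comp} and \ref{brick}, conditionally on $\cF_{t_0+(n-1)T}$, the indicators of the events $\{k\in\xi_n\}$ for these $k$ dominate independent Bernoulli$(p_0)$ variables.

By induction, given $\xi_0=\{0\}$, the set $\xi_n$ stochastically dominates the set $\omega_n$ of oriented percolation with parameter $p_0$. Hence, by \eqref{op},
$$\alpha:=\inf_{n\ge0}{\Pr}_J\big(z_0\hbox{ is occupied at time }t_0+2nT\big)>0.$$

\step3 Fix $i$, and let $\rho$ be the largest distance from $i$ to a point of $Q_{z_0}$. For $t\ge t_0+\rho$, choose $n\ge0$ such that $t-t_0-2nT\in[\rho,\rho+2T)$. If $z_0$ is occupied at time $t_0+2nT$, Lemma \ref{seed}-(i) brings damage to $i$ within $\rho$ units of time, with probability at least $d^{-4\rho}$. It then suffices that $i$ does not ring until time $t$. Consequently
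$${\Pr}_J(X^i_t\ne Y^i_t)\ge\alpha\,d^{-4\rho}e^{-\rho-2T}\quad\hbox{for all }t\ge t_0+\rho.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The limit of $2d\beta_D(d)$ follows from Proposition \ref{heal} and Theorem \ref{main}. Point (i) follows from Theorem \ref{main} and Fatou's lemma. Uniqueness in (ii) is Proposition \ref{gibbs} below. If $X_0$ and $Y_0$ are independent with law $\mu_J$, then $X^0_t$ and $Y^0_t$ are i.i.d.\ given $J$ and $\pi$, so that $\E_J[{\rm Var}_J(X^0_t\,|\,\pi)]=2\Pr_J(X^0_t\ne Y^0_t)$. Since $\mu_J$ is not a point mass, Theorem \ref{main} and Fatou's lemma apply again.
\end{proof}

\section{Appendix: uniqueness of the Gibbs measure}

For $V\subset\zz^d$ finite and $b\in\rr^V$, let $\mu_{V,b}$ be the probability on $\{-1,1\}^V$ proportional to $\exp(\frac\beta2\sigma\cdot J_V\sigma+b\cdot\sigma)$. A Gibbs measure is a law whose conditional distribution on each finite $V$, given the other spins, is $\mu_{V,b}$ with $b_i=\beta\sum_{k\notin V}J_{ik}\sigma_k$.

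\begin{prop}\label{gibbs}
Fix $\lambda_1>0$. If $d$ is large and $2d\beta\le\lambda_1$, there is a unique Gibbs measure for a.e.\ $J$.
\end{prop}

This auxiliary fact only serves to place Theorem \ref{main} in the paramagnetic phase. Its proof combines the Gaussian decomposition used by Bauerschmidt-Bodineau \cite{bb} with a block version of the disagreement percolation of van den Berg-Maes \cite{bm}.

\begin{lem}\label{ssm}
Assume that $\beta\|J_V\|\le1/4$, and let $W\subset V$ be at distance at least $n\ge1$ from $\{i:b_i\ne b'_i\}$. The marginals of $\mu_{V,b}$ and $\mu_{V,b'}$ on $W$ are within total variation distance $2|W|(3/4)^n\|b-b'\|$.
\end{lem}

\begin{proof}
The matrix $\Gamma=\beta J_V+I/2$ has its spectrum in $[1/4,3/4]$. Let $\sigma$ have law $\mu_{V,b}$ and, given $\sigma$, let $\varphi$ be Gaussian with mean $\Gamma\sigma$ and covariance $\Gamma$. Given $\varphi$, the spins are independent with means $\tanh(\varphi_i+b_i)$. The density of $\varphi$ is proportional to $e^{-\varphi\cdot\Gamma^{-1}\varphi/2}\prod_i\cosh(\varphi_i+b_i)$, which is invariant for
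$$d\varphi_t=\big(-\varphi_t+\Gamma\tanh(\varphi_t+b)\big)dt+(2\Gamma)^{1/2}dB_t.$$

Run the stationary diffusions for $b$ and $b'$ with the same Brownian motion. Their difference solves $u_t=e^{-t}u_0+G(\Gamma\Theta(u+b-b'))_t$, with $\Theta_t$ diagonal with entries in $[0,1]$. We iterate this equation. The terms containing $u_0$ have total norm at most $e^{-t/4}\|u_0\|$. The terms containing $b-b'$ and fewer than $n$ factors $\Gamma$ vanish on $W$. Hence, for $i\in W$,
$$|u^i_t|\le e^{-t/4}\|u_0\|+4(3/4)^n\|b-b'\|.$$
The total variation distance is at most $\frac12\sum_{i\in W}\E|u^i_t|$, and we let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gibbs}]
\step1 Tile $\zz^d$ by cubes of side $d^2$. The distance between two cubes is the supremum distance between their indices. For a cube $W$, let $W^+$ be the union of the $3^d$ cubes within distance $1$. Call $W$ {\it nice} if $\|J_{W^+}\|\le d/(2\lambda_1)$. By \eqref{norm}, this fails with probability at most $(3d^2)^de^{-cd^2}\le20^{-d}$.

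\step2 Take a large box made of cubes, and two boundary conditions. We couple the two measures on the box as follows. Initially, the outside cubes are revealed and {\it marked}. As long as some unrevealed cube $W$ is at distance exactly $2$ from the marked set, we pick the first one. We sample its spins in both systems, using an optimal coupling of their conditional laws given the revealed spins, and we mark $W$ if the samples differ.

Just before this, the two systems agree on the revealed part of $W^+$. Let $V$ be its unrevealed part. Given also the spins outside $W^+$, the two laws on $V$ are $\mu_{V,b}$ and $\mu_{V,b'}$, where $b-b'$ is bounded by $2\lambda_1$ and supported on the inner boundary of $W^+$. By Lemma \ref{ssm}, a nice cube is thus marked with conditional probability at most $4\lambda_1(3d^2)^{2d}(3/4)^{d^2}\le20^{-d}$.

When the procedure stops, the two systems agree on all cubes at distance $2$ from the marked set. By the Markov property, we can complete the coupling so that they agree on all cubes at distance at least $2$ from that set.

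\step3 If the systems then disagree on a fixed cube $W_0$, there is a chain of marked cubes, with steps of length $2$, from a cube within distance $1$ of $W_0$ to the outside. Let $W_1$ be its first cube. Let $W_{k+1}$ be the successor of the last cube of the chain within distance $2$ of $W_k$. For any $n$, if the box is large enough, we obtain marked cubes $W_1,\dots,W_n$ inside the box, with steps of length at most $4$ and with disjoint sets $W_k^+$.

There are at most $9^{dn}$ such sequences. Uniformly in the two boundary conditions, the probability of a disagreement on $W_0$ is at most
$$\sum_{W_1,\dots,W_n}\ \prod_{k=1}^n\big(\indiq_{\{W_k\text{ not nice}\}}+20^{-d}\big).$$
The factors in each product are independent, so the expectation over $J$ is at most $(2(9/20)^d)^n$, which is summable in $n$. Thus, for a.e.\ $J$, the influence of the boundary condition on any finite union of cubes tends to $0$ as the box grows. This proves uniqueness, and existence follows from compactness.
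\end{proof}

\end{document}
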